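\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Distance Geometry of Deep Sets in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of $n$ points is \emph{deep} if its distances occur with multiplicities $1,2,\dots,n-1$. Deep rhythms, that is, deep subsets of a circle, have been completely classified. We study the same question in the plane, where it was raised by Erd\H{o}s. We determine exactly all large deep sets that have at least $n^{0.98}$ points on an algebraic curve of bounded degree; nothing is assumed about the other points. Such a set is a segment of an orbit of one isometry, or a generated subset of a circle together with its center, or a member of one of two new families. These consist of zigzags with one or two points missing, whose width is tuned so that two distances coincide. They exist for every large $n$, and they show that in the plane, unlike on the circle, a deep set need not have a shelling. Erd\H{o}s's conjecture that no large deep set is in general position remains open.
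\end{abstract}

\section{Introduction}

The seven notes of a major scale, the posts of a straight fence, and the footprints of a steady walker share a curious property. Measure the distance between every two of them, and count how often each distance occurs. The counts are $1,2,3,\dots$, with none skipped and none repeated. In each example the reason is that one motion, applied again and again, produces the whole set. This paper asks whether there can be any other reason.

\paragraph{Deep Rhythms.}
Music theorists call this property \emph{deepness}, following Winograd. Demaine et al.~\cite{Demaine} characterized the deep subsets of a cyclic group, which they call Erd\H{o}s-deep rhythms. Apart from one example with four onsets, all of them are \emph{generated}: they consist of consecutive multiples of a single step. It follows that every deep rhythm has a \emph{shelling}, meaning that its onsets can be removed one at a time without ever losing deepness. Dukes and Gaede~\cite{DG} later studied deep families of several generated rhythms.

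\paragraph{Deep Sets in the Plane.}
The rhythms are named after Erd\H{o}s because he had asked about the same property in the plane~\cite{E84,E89}. He expected that for large $n$ the only examples would be equally spaced points on a line or a circle. Clemen, Dumitrescu, and Liu~\cite{CDL} observed that the center of the circle can be added, and asked whether there are further large examples.

The best-known form of the question forbids three points on a line and four on a circle. Such sets are called \emph{crescent configurations}~\cite{Burt}. They exist for $n\le 8$~\cite{Palasti}, and Erd\H{o}s conjectured that they do not exist for large~$n$. Their three-dimensional analogues exist for all $n$, as Chen~\cite{Chen} recently showed. In the plane, the known lower bounds for the number of distances in general position are only a little above $n/3$; see~\cite{Bhowmick}, and see~\cite{PS} for sets without isosceles triangles.

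The known large deep sets lie at the opposite extreme, with many points on a line or a circle. Sheffer, Zahl, and de Zeeuw~\cite{SZZ} proved that a set with $o(n)$ distances has $O(n^{7/8})$ points on any line and $O(n^{5/6})$ on any circle, and Raz, Roche-Newton, and Sharir~\cite{RRS} improved the bound for lines. These results do not apply to deep sets, which have $n-1$ distances. To our knowledge, no classification was known even for deep sets contained in two lines.

\paragraph{Results.}
We give an exact classification under one hypothesis: some algebraic curve of bounded degree contains at least $n^{0.98}$ of the points (Theorem~\ref{main}). The curve may thus carry a vanishing fraction of the set. For large $n$ there are precisely six families. Three are the examples above. The fourth is the line of footprints, which we call a \emph{zigzag}. The last two are zigzags with one or two \emph{holes}, and they are deep for an arithmetic reason. They answer the question of~\cite{CDL}, and they include deep sets with no shelling (Corollary~\ref{noshell}).

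We have not been able to remove the hypothesis. Doing so would prove Erd\H{o}s's conjecture on crescent configurations, and our theorem makes no progress on sets in general position. We have not tried to optimize the exponent $0.98$.

The proof first places the whole set on a few parallel lines or concentric circles. This step follows the incidence approach of~\cite{SZZ,PZ} and uses the translation trick of Elekes, Nathanson, and Ruzsa~\cite{ENR}. Deepness and additive combinatorics then leave only one circle, one line, or two lines. The case of two lines is a problem about divisors, which we solve in Section~\ref{sec:zigzags}.

\section{Footprints and Missing Steps}

Write a rhythm along a line, and let two hands play it, one taking the even pulses and the other the odd pulses. Draw the onsets of the two hands on two parallel lines at distance~$h$. Two onsets that are $d$ pulses apart are then at distance $d$ if $d$ is even, and at distance $\sqrt{d^2+h^2}$ if $d$ is odd.

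If $n$ consecutive pulses are played, the gap $d$ occurs $n-d$ times, so the drawing is deep for almost every~$h$. This set is generated by a glide reflection. It is line-like in the sense of Fish et al.~\cite{Fish}, and it is simple enough that it may well have been noticed before.

Now leave out a pulse, as in \texttt{[x x . x x x x x]}. The seven onsets have the following gaps.
\begin{center}
\begin{tabular}{l|ccccccc}
gap & 1&2&3&4&5&6&7\\ \hline
occurrences & 5&4&4&3&2&2&1
\end{tabular}
\end{center}
The counts $4$ and $2$ are repeated, and the count $6$ is absent. But $4+2=6$. If we take $h^2=27$, then the gaps $3$ and $6$ give the same distance, and all three defects disappear together. The result is a deep set of seven points in the triangular lattice.

It is natural to try the same repair with many holes and many coincidences. We show that for large $n$ this never works: a deep zigzag has at most one coincidence.

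\section{Definitions and Notation}

For integers $a\le b$, write $[a,b]=\{a,a+1,\dots,b\}$. The \emph{multiplicity} of a distance in a finite set is the number of unordered pairs of points at that distance. A set of $n$ points is \emph{deep} if it has $n-1$ distances and their multiplicities are $1,\dots,n-1$. A \emph{shelling} is an order of deleting its points in which every remaining set is deep.

For a finite set $S\subset\Z$ and a real number $h>0$, the \emph{zigzag} $Z(S,h)$ is
\[
\{(s,0):s\in S\text{ even}\}\ \cup\ \{(s,h):s\in S\text{ odd}\}.
\]
Translating or reflecting $S$ gives a congruent zigzag. For $d\ge1$, let $r_S(d)$, or simply $r(d)$, be the number of $s\in S$ with $s+d\in S$. We call $d$ a \emph{gap} if $r(d)>0$. A \emph{resonance} is a pair of gaps $(x,y)$, with $x$ odd and $y$ even, such that
\[
y^2-x^2=h^2 .
\]
Its \emph{total} is $r(x)+r(y)$. Each gap belongs to at most one resonance, and we call it \emph{resonant} if it belongs to one. The multiplicities of $Z(S,h)$ are the totals of the resonances together with the values $r(d)$ at the nonresonant gaps.

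We use five known results.

\begin{theorem}[{\cite[Theorem~5.3]{Demaine}}]\label{rhythms}
A deep set of at least five vertices of a regular polygon is an arithmetic progression in the cyclic group of vertices.
\end{theorem}

\begin{theorem}[\cite{PZ}]\label{curves}
Any $m\ge2$ points on a plane algebraic curve of degree at most $g$ that contains no line or circle determine $\Omega_g(m^{4/3})$ distances.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{FPSSZ}}]\label{incidences}
Let a bipartite graph on finite sets $U,V\subset\R^2$ be defined by a polynomial equation of bounded degree. If the graph contains no $K_{10,10}$, it has $O(|U|^{2/3}|V|^{2/3}+|U|+|V|)$ edges.
\end{theorem}

\begin{theorem}[Pl\"unnecke--Ruzsa; see \cite{TV}]\label{plunnecke}
If $X$ and $B$ are finite nonempty subsets of an abelian group and $|X-B|\le\kappa|X|$, then $|B-B-B|\le\kappa^3|X|$.
\end{theorem}

\begin{theorem}[Freiman; see \cite{LS,Stanchescu}]\label{freiman}
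Let $A,B\subset\R$ be finite and nonempty, and write $|A-B|=|A|+|B|-1+j$. Then $j\ge0$. If $j\le\min(|A|,|B|)-3$, then $A$ and $B$ lie in arithmetic progressions with the same common difference and with at most $|A|+j$ and $|B|+j$ terms, respectively.
\end{theorem}

We also use the fact that a positive integer $N$ has $N^{o(1)}$ divisors. All asymptotic notation refers to $n\to\infty$.

\section{Deep Zigzags}\label{sec:zigzags}

\subsection{Characterization}

We consider three families of zigzags with $n$ points. The braces in the conditions on $r$ denote multisets.
\begin{itemize}
\item[(Z0)] $S=[0,n-1]$, and there is no resonance.
\item[(Z1)] $S=[0,n]\setminus\{i\}$ with $1\le i\le n/2$, there is exactly one resonance $(x,y)$, and $\{r(x),r(y)\}=\{n-1-i,\,i\}$.
\item[(Z2)] $S=[0,n+1]\setminus\{1,n\}$, there is exactly one resonance $(x,y)$, and $\{r(x),r(y)\}=\{n-3,\,2\}$.
\end{itemize}

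\begin{theorem}\label{zigzags}
Let $n$ be sufficiently large. Let $S$ be a set of $n$ integers, not all of the same parity, with diameter at most $2n$. Then $Z(S,h)$ is deep if and only if, after translating or reflecting $S$, it belongs to \textup{(Z0)}, \textup{(Z1)}, or \textup{(Z2)}.
\end{theorem}

Section~\ref{sec:families} treats the three shapes of $S$ and shows that the families are not empty. Section~\ref{sec:one} shows that no other shape is possible.

\subsection{The Three Families}\label{sec:families}

Write $S=[0,\ell]\setminus H$ with $0,\ell\in S$. The elements of $H$ are the \emph{holes}, and the \emph{depth} of a hole $u$ is $\delta(u)=\min(u,\ell-u)$. Let $k=|H|$, so that $\ell=n-1+k$. Inclusion--exclusion on the pairs $\{j,j+d\}\subset[0,\ell]$ gives, for $d\in[1,\ell]$,
\begin{equation}\label{formula}
r(d)=n-d+\varepsilon(d)+r_H(d),\qquad
\varepsilon(d)=\#\{u:\ell-\delta(u)<d\}-\#\{u:\delta(u)\ge d\}.
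\end{equation}
The function $\varepsilon$ is nondecreasing. Since also $r(d)\le\ell+1-d$, we have
\begin{equation}\label{approx}
|r(d)-(n-d)|\le k .
\end{equation}

\begin{lemma}\label{shapes}
Let $n\ge7$. If $S$ is one of the sets in \textup{(Z0)--(Z2)}, then $Z(S,h)$ is deep exactly when the corresponding condition on resonances holds.
\end{lemma}

\begin{proof}
In (Z0) there are only $n-1$ gaps, with $r(d)=n-d$, so the claim is clear.

In (Z1), formula~\eqref{formula} says that $r(d)$ equals $n-1-d$ on $[1,i]$, equals $n-d$ for $i<d\le n-i$, and equals $n+1-d$ on $[n-i+1,n]$. Its values are therefore $1,\dots,n-2$, together with one extra copy each of $n-1-i$ and~$i$.

In (Z2) we have $r(1)=n-3$, then $r(d)=n-d$ on $[2,n-2]$, and finally $r(n-1)=2$, $r(n)=0$, and $r(n+1)=1$. The nonzero values are $1,\dots,n-2$, together with one extra copy each of $n-3$ and~$2$.

In both cases there are $n$ gaps, so deepness requires exactly one resonance. Its total must be $n-1$, and it must use up the two extra values. Conversely, the extra values do sum to $n-1$.
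\end{proof}

When $i<n/2$, the last condition in (Z1) is equivalent to
\begin{equation}\label{explicit}
x\in\{i,i+1\},\qquad y\in\{n-i,n-i+1\}.
\end{equation}

\begin{lemma}\label{exist}
For every sufficiently large $n$, all three families are nonempty. Moreover, \textup{(Z1)} has a member with $0.09n<i<0.16n$ and $x=i$.
\end{lemma}

\begin{proof}
For (Z0), take $h^2$ irrational.

For (Z1), let $\sigma$ be the odd one of $n$ and $n+1$. By the prime number theorem for progressions, there is a prime $q\equiv-\sigma\pmod 4$ with $0.7n<q<0.8n$. Put
\[
i=x=(\sigma-q)/2,\qquad y=(\sigma+q)/2,\qquad h^2=\sigma q .
\]
Then $(x,y)$ is a resonance satisfying~\eqref{explicit}. Any resonance $(x',y')$ writes $\sigma q$ as the product of the odd numbers $y'-x'$ and $y'+x'$, both at most $2n$. One of them is a multiple of $q$, and it equals $q$ because $3q>2n$. Hence $(x',y')=(x,y)$.

For (Z2), let $y$ be the even one of $n-2$ and $n-1$, and let $h^2=y^2-x^2$ with $x\in\{1,3\}$. A second resonance $(x',y')$ would have $y'=y+2$ and $x'^2=x^2+4y+4$. The numbers $4y+5$ and $4y+13$ are not both squares, so at least one choice of $x$ works.
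\end{proof}

\subsection{At Most One Resonance}\label{sec:one}

Let $S$ be as in Theorem~\ref{zigzags}, and suppose that $Z(S,h)$ is deep, with $M$ resonances. If $M>0$, then $h^2$ is an integer at most $4n^2$, and the resonances give distinct divisors $x+y$ of it. Thus $M\le n^{o(1)}$.

There are $n-1+M$ gaps, so $|S-S|=2n-1+2M$. By Theorem~\ref{freiman}, $S$ lies in a progression with at most $n+2M$ terms. Its common difference is $1$, by the assumptions on parity and diameter. After a translation, $S=[0,\ell]\setminus H$ as above. There are at most $\ell=n-1+k$ gaps, so
\begin{equation}\label{holes}
M\le k\le 2M\le n^{o(1)} .
\end{equation}

Call the numbers $0$, $\ell$, $\delta(u)$, $\ell-\delta(u)$, and $|u-u'|$, for $u,u'\in H$, \emph{special}. Call $d\in[1,\ell]$ \emph{regular} if it is at distance more than $2k$ from every special number. We can fix an integer $w\le n^{o(1)}$ such that any $w$ consecutive integers in $[1,\ell]$ include a regular one. Within distance $2k$ of a regular $d$, the function $\varepsilon$ is constant and $r_H$ vanishes. Together with~\eqref{approx}, this shows that for regular $d$,
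\begin{equation}\label{regular}
r(d')>r(d)\ \text{ if }d'<d,\qquad r(d')<r(d)\ \text{ if }d'>d .
\end{equation}
Put $L=\lfloor n^{1/4}\rfloor$.

\begin{lemma}\label{res}
The resonances have the following properties.
\begin{enumerate}
\item[\textup{(a)}] If $(x,y)$ and $(x',y')$ are resonances with $y<y'$, then $y'-y\ge2$ and $x'-x\ge y'-y+2$.
\item[\textup{(b)}] The total of $(x,y)$ is within $2k$ of $2n-x-y$. In particular, $x+y\ge n-2k$.
\item[\textup{(c)}] At most two resonances have total at least $n-L$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(x'-x)(x'+x)=(y'-y)(y'+y)$, so $x'-x>y'-y$. Both differences are even, which gives (a). Part (b) follows from~\eqref{approx}, since no total exceeds $n-1$.

For (c), three such resonances would give three distinct divisors $x+y$ of $h^2$ in $[n-2k,n+L+2k]$. Their pairwise greatest common divisors are at most $2L$. Their least common multiple is then at least $(n/2)^3/(2L)^3>4n^2\ge h^2$, which is impossible.
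\end{proof}

\begin{lemma}\label{one}
We have $M\le1$.
\end{lemma}

\begin{proof}
Suppose that $M\ge2$, so that $k\ge2$. Let $(x_1,y_1)$ and $(x_2,y_2)$ be the two smallest resonances, in this order.

\medskip
\textbf{Case 1.} $x_1\le L$.
By Lemma~\ref{res}(b), $y_1\ge\ell-L-3k$. Hence every resonance $(x,y)$ has $r(y)\le2L$ and
\[
x^2=x_1^2+y^2-y_1^2=O(n^{5/4}).
\]
Two different resonances satisfy $|x'^2-x^2|=|y'^2-y^2|\ge4y_1$. Therefore their odd gaps differ by $\Omega(n^{3/8})$, and $\sqrt n\le x_2=O(n^{5/8})$.

We claim that no hole has depth $\delta\ge2L$. Otherwise, choose regular $d_1<\ell-\delta<d_2$ within $w$ of $\ell-\delta$. Then $\varepsilon(d_2)>\varepsilon(d_1)$, so $r(d_1)-r(d_2)<d_2-d_1$. By~\eqref{regular} and the pigeonhole principle, two gaps in $[d_1,d_2]$ have the same value of~$r$. But this interval lies between $\ell/2-w$ and $\ell-2L+w<y_1$, so it contains no resonant gap. This contradicts deepness.

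It follows that all special numbers are within $4L$ of $0$ or $\ell$, so $x_2$ is regular. The number $r(x_2)$ is a multiplicity of the zigzag. By~\eqref{regular}, it is not the value of $r$ at a nonresonant gap. It is therefore the total of some resonance $(x,y)$, and then $|x-x_2|\le r(y)+2k\le3L$. This forces $x=x_2$ and $r(y)=0$, a contradiction.

\medskip
\textbf{Case 2.} $x_1>L$.
We first locate the holes. For $d\in[1,L]$, let $\tau(d)$ be the number of holes of depth at least $d$, and put
\[
b(d)=n-r(d)=d+\tau(d)-r_H(d).
\]
The number $b(d)$ counts the $s\in S$ with $s+d\notin S$. Since $S$ meets every residue class modulo $d$, we have $d\le b(d)\le d+k$. No gap in $[1,L]$ is resonant, so $b$ is injective.

Call a positive integer $v\le L/2$ \emph{missing} if it is not a value of~$b$. By deepness, $v$ is missing exactly when $n-v$ is a total. So at most two numbers are missing, by Lemma~\ref{res}(c). The number $1$ is missing, because $S$ has a hole.

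Let $v\le L/2$ be regular. Then $b(d)=d+\tau(v)$ for $d\in[v-2k,v]$. Hence $b$ maps $[1,v]$ into $[1,v+\tau(v)]$, and it attains all values in that interval above~$v$. Exactly $\tau(v)$ numbers up to $v$ are therefore missing. As $v$ increases, the count of missing numbers cannot decrease and $\tau(v)$ cannot increase. Thus $\tau(v)$ has the same value $T\in\{1,2\}$ for all regular $v\le L/2$.

Fix a regular $v\le w$. There are $T$ \emph{inner} holes, of depth at least $L/3$. The remaining $s=k-T$ holes have depth less than $v$, and we call them \emph{outer}. Let $\kappa_1<\dots<\kappa_T$ be the missing numbers up to $v$, so that $\kappa_1=1$. Computing $\sum_{d\le v}(b(d)-d)$ from the image of $b$, and also from its definition, gives
\[
Tv-\sum_{j=1}^T(\kappa_j-j)=\sum_{u\in H}\min(\delta(u),v)-\sum_{d\le v}r_H(d).
\]
The last sum counts the pairs of outer holes at the same end, plus a term $\eta$. Here $\eta=1$ if there are two inner holes within $v$ of each other, and $\eta=0$ otherwise. For an outer hole $u$, let $p(u)$ be the number of holes between $u$ and the nearer end, so that $\delta(u)-p(u)\ge1$. The identity becomes
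\[
\sum_{j=1}^T(\kappa_j-j)+\sum_{u\text{ outer}}\bigl(\delta(u)-p(u)\bigr)=\eta .
\]
If $T=1$, then $\eta=s=0$ and $k=1$, which is false. Therefore $T=2$ and
\begin{equation}\label{budget}
\kappa_2-1\le1+\eta-s,\qquad s\le\eta\le1 .
\end{equation}
Moreover, if there is an outer hole, its depth is~$1$.

We now compare the two resonances whose totals are $n-1$ and $n-\kappa_2$. Call them $(x,y)$ and $(x',y')$, with $y<y'$. By Lemma~\ref{res}(b), both $x+y$ and $x'+y'$ equal $n+O(k)$, so $x'-x$ and $y'-y$ are $O(k)$. By Lemma~\ref{res}(a),
\[
(y'-y)(y+y'-x-x')=\bigl((x'-x)-(y'-y)\bigr)(x+x')\ge2(x+x'),
\]
and it follows that $y-x\ge n^{1-o(1)}$. Since $x>L$, we obtain
\[
v<x<x'<\ell/2-w,\qquad \ell/2+w<y<y'<\ell-v .
\]
Let $\delta_1\le\delta_2$ be the depths of the inner holes, and put $\beta=r_H(x')+r_H(y')$. The function $\varepsilon$ increases by at most $2$ from $x$ to $x'$, and by at most $2$ from $y$ to~$y'$. So~\eqref{formula} and Lemma~\ref{res}(a) give
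\begin{equation}\label{compare}
\kappa_2-1\ \ge\ r(x)+r(y)-r(x')-r(y')\ \ge\ (x'-x)+(y'-y)-4-\beta\ \ge\ 2-\beta .
\end{equation}
If $s=0$, there is just one pair of holes, so $\beta\le1$, and $\beta=0$ when $\eta=1$. If $s=1$, there are two differences of holes larger than $v$; they are distinct and within $v$ of each other, so $\beta\le1$. In every case, \eqref{budget} forces equality throughout~\eqref{compare}. Hence
\begin{equation}\label{tight}
x'-x=4,\quad y'-y=2,\quad x\le\delta_1\le\delta_2<x',\quad y\le\ell-\delta_2\le\ell-\delta_1<y',
\end{equation}
and $\beta=1$ unless $(s,\eta)=(0,1)$.

Suppose that $s=1$. Each of the two large differences of holes has the form $\delta_j-1$ or $\ell-\delta_j-1$. By~\eqref{tight}, neither equals $x'$ or~$y'$. Thus $\beta=0$, a contradiction.

Suppose that $s=0$. Then $k=M=2$, and the difference of the two holes is $x'$, or $y'$, or at most~$v$. By~\eqref{tight}, $\delta_2-\delta_1\le1$. Put $r_0(d)=n-d+\varepsilon(d)$. On the range $d<\ell/2$, the function $r_0$ repeats values only within $[\delta_1-1,\delta_1+2]$. As $x'-x=4$, some $z\in\{x,x'\}$ lies outside this interval. The number $r_0(z)$ is a multiplicity of the zigzag, and it is too small to be either of the two totals. So $r_0(z)=r(d)$ for a nonresonant gap $d$, and $|d-z|\le4$. Then $r_H(d)=0$, and hence $r_0(d)=r_0(z)$ with $d\ne z$. This contradicts the choice of~$z$.
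\end{proof}

\begin{proof}[Proof of Theorem~\ref{zigzags}]
Suppose that the zigzag is deep. By~\eqref{holes} and Lemma~\ref{one}, $k\le2$. If $k\le1$, then $S$ has the shape in (Z0) or (Z1).

If $k=2$, then $M=1$, so some $d\in[1,\ell]$ is not a gap. By~\eqref{approx}, $d\ge n-2$. The $\ell+1-d$ pairs $\{j,j+d\}\subset[0,\ell]$ are therefore disjoint, and each contains a hole. Since $0,\ell\in S$, this forces $d=\ell-1$ and $H=\{1,\ell-1\}$, which is the shape in (Z2). Lemma~\ref{shapes} finishes the proof and also gives the converse.
\end{proof}

\section{Deep Sets with Many Points on a Curve}

\subsection{Characterization}

Identify the plane with $\mathbb{C}$. Besides the zigzags, we need three families of $n$-point sets.
\begin{itemize}
\item[(A)] The set $[0,n-1]$ on the real line.
\item[(B)] The sets $\{\zeta^j:j\in[0,n-1]\}$, where $|\zeta|=1$ and the order of $\zeta$ is infinite or at least $2n-2$.
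\item[(C)] The sets $Q\cup\{0\}$, where $Q$ is a set in (B) with $n-1$ points and no two points of $Q$ are at distance~$1$.
\end{itemize}

\begin{fact}\label{easy}
The sets in \textup{(A)}, \textup{(B)}, and \textup{(C)} are deep.
\end{fact}

Indeed, in (A) and (B) the index gaps $d\in[1,n-1]$ give different distances, with multiplicities $n-d$. In (C) the radius is a new distance, with multiplicity $n-1$.

\begin{theorem}\label{main}
For every $g$ there is an $n_0$ with the following property. Let $P$ be a set of $n\ge n_0$ points in the plane, at least $n^{0.98}$ of which lie on an algebraic curve of degree at most~$g$. Then $P$ is deep if and only if it is similar to a set in \textup{(A)}, \textup{(B)}, \textup{(C)}, \textup{(Z0)}, \textup{(Z1)}, or \textup{(Z2)}.
\end{theorem}

Sufficiency is Fact~\ref{easy} and Lemma~\ref{shapes}. For necessity, Section~\ref{sec:rows} covers $P$ by a few parallel lines or concentric circles. Section~\ref{sec:circles} then treats circles, and Section~\ref{sec:lines} treats lines.

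\subsection{Rows}\label{sec:rows}

Let $P$ be a deep set as in Theorem~\ref{main}, and let $m$ be the largest number of its points on a line or circle. By Theorem~\ref{curves}, only $O_g(n^{3/4})$ points of $P$ lie on components of the curve other than lines and circles. So for large $n$ we have
\[
K:=n/m\le n^{1/40}.
\]

Fix a line or circle with $m$ points. If it is a line, make it horizontal. The \emph{rows} are then the horizontal lines that meet $P$, and the \emph{position} of a point is its abscissa, an element of $G=\R$. If it is a circle, center it at the origin. The rows are then the circles about the origin that meet $P$, and the position of a point is its argument, an element of $G=\R/2\pi\Z$. In this case the origin belongs to no row.

Let $X_1,\dots,X_t\subset G$ be the sets of positions in the rows, and let $X$ be the one belonging to the chosen line or circle. Points of rows $i$ and $j$ with positions $\xi$ and $\xi'$ have squared distance $\varphi_{ij}(\xi-\xi')$, where
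\[
\varphi_{ij}(x)=x^2+(y_i-y_j)^2\qquad\text{or}\qquad\varphi_{ij}(x)=\rho_i^2+\rho_j^2-2\rho_i\rho_j\cos x ,
\]
and the $y_i$ are the heights, or the $\rho_i$ the radii, of the rows. We call these functions \emph{profiles}. A profile takes each value at most twice, so
\begin{equation}\label{diff}
|X_i-X_j|\le2n\qquad\text{for all }i,j.
\end{equation}

\begin{lemma}\label{coincide}
Let $\varphi\ne\psi$ be profiles, and let $A,B\subset G$ be finite sets with $|A-X|,|B-X|\le Q$, where $m\le Q\le m^2$. Then $\varphi(\alpha)=\psi(\beta)$ has $O(Q^{4/3}m^{-2/3})$ solutions $(\alpha,\beta)\in A\times B$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset G^2$ be the curve $\varphi(\alpha)=\psi(\beta)$. We claim that ten distinct translates of $\Gamma$ have at most nine common points. For lines, $\Gamma$ is a nondegenerate hyperbola, and the claim is clear.

For circles, $\Gamma$ has the form $\cos\alpha=\lambda\cos\beta+\nu$, with $\lambda>0$ and $(\lambda,\nu)\ne(1,0)$. In the variables $a=e^{i\alpha}$ and $b=e^{i\beta}$ it lies on the cubic
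\[
a^2b+b-\lambda(ab^2+a)-2\nu ab=0 .
\]
The Newton polygon of this cubic is a diamond, so a nontrivial factorization would be a product of two binomials. That requires $\nu=0$ and $\lambda^2=1$. Hence the cubic is irreducible. Comparing coefficients shows that the only nonzero translation that can preserve it is $(\pi,\pi)$. Ten translates therefore give at least two different irreducible cubics, and the claim follows from B\'ezout's theorem.

Join $(u,u')\in(A-X)\times(B-X)$ to $(x,x')\in X\times X$ when $(u+x,u'+x')\in\Gamma$. This graph has no $K_{10,10}$. It is defined by a polynomial of bounded degree; for circles, use tangents of half angles, measured from a generic direction, as coordinates. By Theorem~\ref{incidences} it has $O(Q^{4/3}m^{4/3})$ edges. Each solution $(\alpha,\beta)$ accounts for $m^2$ edges, and different solutions account for different edges.
\end{proof}

A profile $\varphi$ \emph{realizes} a distance if that distance occurs between rows $i$ and $j$ with $\varphi_{ij}=\varphi$. Let $c(\varphi)$ be the number of distances that $\varphi$ realizes. Let $E$ count the ways to choose a distance and two different profiles that both realize it. Then
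\begin{equation}\label{count}
\sum_\varphi c(\varphi)\le n-1+E .
\end{equation}

\begin{lemma}\label{few}
We have $t\le9K$ and $E=O(n^{0.95})$. In particular, $E+t^2=o(m)$.
\end{lemma}

\begin{proof}
Take one point from each row other than that of $X$. Each such point has at least $m/2$ distances to the row of $X$, and at most two of the points use the same profile for these distances. Suppose that two of the points, with positions $\xi$ and $\xi'$, use different profiles. Apply Lemma~\ref{coincide} to $X-\xi$ and $X-\xi'$, with $Q=2n$ from~\eqref{diff}. It shows that the two points share $O(K^{2/3}n^{2/3})$ of these distances. If $\lceil4K\rceil$ profiles were used, $P$ would have at least $2n-O(K^{8/3}n^{2/3})>n$ distances. Hence $t\le8K+1\le9K$.

Let $B=X_1\cup\dots\cup X_t$. By~\eqref{diff}, $|X-B|\le18K^2m$, so Theorem~\ref{plunnecke} gives $|(B-B)-X|=O(K^5n)$. Apply Lemma~\ref{coincide} with both sets equal to $B-B$. Two different profiles then realize $O(K^{22/3}n^{2/3})$ common distances. There are at most $t^4$ pairs of profiles, so $E=O(K^{34/3}n^{2/3})=O(n^{0.95})$. Finally, $m\ge n^{0.975}$.
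\end{proof}

\subsection{Concentric Circles}\label{sec:circles}

\begin{lemma}\label{circles}
If the rows are circles, then $P$ is similar to a set in \textup{(B)} or \textup{(C)}.
\end{lemma}

\begin{proof}
Different unordered pairs of rows have different profiles. Fix a row $i$, and put $a=|X_i|$ and $c=c(\varphi_{ii})$. Then $a\le|X_i-X_i|\le2c+1$. For $\xi,\xi'\in X_i$, both $X_i-\xi$ and $X_i-\xi'$ lie in $X_i-X_i$, so they have at least $2a-2c-1$ common elements. Consequently each chord length of the row, except possibly the diameter of the circle, occurs between $2a-2c-1$ and $a$ times within the row.

Let $e_i$ be the number of these chord lengths that are also realized by another profile or are equal to the radius of some row. The other chord lengths occur only within row $i$, so they occur there different numbers of times. Thus $c-e_i-1\le2c-a+2$, that is,
\[
c(\varphi_{ii})\ge|X_i|-e_i-3 .
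\]
Since $\sum_ie_i\le2E+t^2$, summing gives $\sum_ic(\varphi_{ii})\ge n-o(m)$. If $t\ge2$, then the profile between the row of $X$ and any other row adds at least $m/2$ to this sum. That contradicts~\eqref{count} and Lemma~\ref{few}. So $t=1$.

If $P$ contains the center, then the radius already occurs $n-1$ times. No chord can have this length, and the other $n-1$ points form a deep set. It remains to show that a deep set of $N\ge5$ points on a circle is similar to a set in (B).

Let $\theta_1,\dots,\theta_N\in G$ be its positions. Those equations $\theta_a-\theta_b=\pm(\theta_c-\theta_d)$ that hold for these positions define a closed subgroup of $G^N$, in which the torsion points are dense. A torsion point sufficiently close to $(\theta_1,\dots,\theta_N)$ satisfies no further equation of this form. It is therefore a deep set of vertices of a regular polygon, and so a progression, by Theorem~\ref{rhythms}. Being a progression is expressed by equations of the same form, so the $\theta_j$ form a progression too. If its step had finite order less than $2N-2$, there would be fewer than $N-1$ distances.
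\end{proof}

\subsection{Parallel Lines}\label{sec:lines}

Suppose now that the rows are lines, numbered from bottom to top. If $t=1$, then $P$ consists of $n$ collinear points with $n-1$ distances, so it is similar to~(A). Assume that $t\ge2$, and put $\Delta=E+t=o(m)$. For $h\ge0$, let $D_h$ be the union of the sets $X_i-X_j$ with $|y_i-y_j|=h$, and let $c_h$ be the number of distances realized by the profile $x^2+h^2$. Then $c_0\ge m-1$, and $c_h\ge|D_h|/2$ for $h>0$.

\begin{lemma}\label{equal}
The rows are equally spaced, each contains at least $m-2\Delta$ points, and $|D_h|\le2m+2\Delta$ for every $h>0$.
\end{lemma}

\begin{proof}
Let $m=b_1\ge\dots\ge b_t$ be the sizes of the rows in decreasing order. Any $j$ rows determine at least $j-1$ positive vertical gaps. So we can choose distinct $h_2,\dots,h_t>0$ such that $h_j$ is the gap between two of the $j$ largest rows. By Theorem~\ref{freiman}, $c_{h_j}\ge(b_{j-1}+b_j-1)/2$. Together with $c_0\ge b_1-1$, these lower bounds sum to
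\[
n-1+\frac{b_1-b_t}{2}-\frac{t-1}{2}.
\]
Compare this with~\eqref{count}. We get $b_1-b_t\le2\Delta$, and each $c_{h_j}$ exceeds its lower bound by at most $\Delta$. A further positive gap would contribute at least $b_t-1/2>\Delta$, so there is none. Finally, $t$ heights with only $t-1$ positive differences are equally spaced.
\end{proof}

\begin{lemma}\label{lines}
The set $P$ is similar to a set in \textup{(Z0)}, \textup{(Z1)}, or \textup{(Z2)}.
\end{lemma}

\begin{proof}
By Lemma~\ref{equal} and Theorem~\ref{freiman}, any two adjacent rows lie in progressions with a common difference and $m+O(\Delta)$ terms. Each row contains two consecutive terms of its progression, so this difference is the least distance in the row. It is therefore the same for all rows, and we scale it to be~$2$. Let $I_i$ be the shortest such progression containing $X_i$, and let $h$ be the spacing of the rows.

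Each set $\pm(X_i-X_{i+1})$ has $2m-O(\Delta)$ elements and lies in $D_h$, which has at most $2m+2\Delta$. Hence any two of the progressions $\pm(I_i-I_{i+1})$ share all but $O(\Delta)$ terms. They therefore lie in one coset $\Lambda=-\Lambda$ of $2\Z$, and their midpoints are within $O(\Delta)$ of~$0$. In particular, $\Lambda$ is $2\Z$ or $2\Z+1$.

Let $x$ be the least positive element of $\Lambda$. For every $i<t$, each of $x$ and $-x$ has $m-O(\Delta)$ representations in $X_i-X_{i+1}$. The distance $\sqrt{x^2+h^2}$ thus has multiplicity at least $2(t-1)(m-O(\Delta))$. This multiplicity is less than $n\le tm$, so $t=2$.

Translate $P$ so that $X_1\subset2\Z$ and $X_2\subset\Lambda$. The set $X_1\cup X_2$ has diameter $n+o(n)$. Now $E$ counts certain solutions of $y^2-x^2=h^2$ in integers $0\le x<y\le2n$. By the divisor bound, $E$ and $\Delta$ are in fact at most $n^{o(1)}$.

Suppose that $\Lambda=2\Z$. Then the function $f=\mathbf 1_{X_1}-\mathbf 1_{X_2}$ is supported on $O(\Delta)$ points. For $x>0$, the number of pairs with horizontal gap $x$ within a row, minus the number of such pairs across the rows, is
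\[
\sum_uf(u)f(u+x).
\]
This vanishes for all but $O(\Delta^2)$ values of $x$. At least $m-1$ horizontal gaps occur within rows. So we can choose one, $x$, for which the sum vanishes and neither $x$ nor $\sqrt{x^2+h^2}$ is realized by both profiles. These two distances have the same multiplicity, contrary to deepness.

Therefore $\Lambda=2\Z+1$, and $P$ is the zigzag $Z(X_1\cup X_2,h)$ up to a vertical translation. Theorem~\ref{zigzags} applies.
\end{proof}

Lemmas~\ref{circles} and~\ref{lines}, with the case $t=1$ above, complete the proof of Theorem~\ref{main}.

\subsection{Shellings}

The sets in (A), (B), and (Z0) have shellings: delete the last point repeatedly. So do the sets in (C), if we delete the center first. Holes behave differently.

\begin{corollary}\label{noshell}
For every sufficiently large $n$ there is a deep set of $n$ points in the plane with no deep subset of $n-3$ points. In particular, it has no shelling.
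\end{corollary}

\begin{proof}
Let $P$ be the member of (Z1) given by Lemma~\ref{exist}. Its only resonance $(x,y)$ has $x=i$ and $y\ge n-i$. Suppose that $P'\subset P$ is deep and has $n-3$ points. It has $n/2-O(1)$ points on each of two parallel lines, so by Theorem~\ref{main} it is one of our zigzags, necessarily with the same scale and the same $h$ as~$P$.

The hole $i$ is far from both ends of $P'$. Hence $P'$ belongs to (Z1), and it arises by deleting the first $k_1$ and the last $k_2$ points of $P$, where $k_1+k_2=3$. Its resonance must again be $(x,y)$. By~\eqref{explicit}, we have $x\le i-k_1+1$ and $y\le n-i-k_2+1$. Thus $k_1\le1$ and $k_2\le1$, a contradiction.
\end{proof}

We expect that the six families contain every sufficiently large deep set in the plane. By Theorem~\ref{main}, this is equivalent to the assertion that every such set has at least $n^{0.98}$ points on a line or a circle.

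\end{document}
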